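\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\spe}{\rightsquigarrow}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title[Real \'etale cohomology beyond finite dimension]{Finiteness results in real \'etale cohomology\\ beyond finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

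\begin{abstract}
We show that the motivic and the topological notions of constructibility in real \'etale cohomology agree over every quasi-compact quasi-separated scheme, which removes the dimension hypothesis from a theorem of Jin. The constructible complexes are also the compact objects of the derived category whenever no chain of specializations is ordered like $\Q$, in particular if every chain has fewer than $2^{\aleph_0}$ elements. This bound is optimal: over $\Spec\Q[t_1,t_2,\dots]$, whose chains all embed in $\R$, the only compact object is zero. We also answer Scheiderer's question on direct images for excellent schemes of any dimension, and prove generic base change over any quasi-compact quasi-separated base.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
\label{num:three}
Let $X$ be a quasi-compact quasi-separated (qcqs) scheme. The orderings of its residue fields form a spectral space $X_r$, the \emph{real scheme} of $X$. Sheaves on $X_r$ are the same as real \'etale sheaves on $X$ (\cite[Theorem 1.3]{Sch3}), and they describe the real \'etale localization of motivic homotopy theory (\cite{Bac}, \cite{ABEH}). For a ring $\Lambda$, the derived category $D(X_r,\Lambda)$ has three natural subcategories of finite objects:
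\begin{itemize}
\item the thick subcategory $D_c(X_r,\Lambda)$ generated by the motives of smooth $X$-schemes (see~\ref{num:Dc});
\item the subcategory $D^b_{ctf}(X_r,\Lambda)$ of complexes that are constant with perfect values along a finite constructible stratification;
\item the subcategory $D(X_r,\Lambda)^\omega$ of compact objects.
\end{itemize}
The main theorem of Jin (\cite[Proposition 2.8 and Theorem 2.10]{Jin}) says that if $X$ has finite Krull dimension, then
\begin{align}
\label{eq:jin}
D_c(X_r,\Lambda)=D^b_{ctf}(X_r,\Lambda)=D(X_r,\Lambda)^\omega.
\end{align}
His proof compares the first two categories with the third. It depends on Scheiderer's theorem that the Krull dimension of a spectral space bounds its cohomological dimension (\cite[Corollary 4.6]{Sch2}).

\subsection{}
In this paper we determine how far the dimension hypothesis can be relaxed. The two equalities in~\eqref{eq:jin} behave differently. In Section~\ref{sec:cons} we show by a limit argument that the first one needs no hypothesis.

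\begin{theorem}[See Theorem~\ref{th:cons}]
For every qcqs scheme $X$ and every ring $\Lambda$ we have $D_c(X_r,\Lambda)=D^b_{ctf}(X_r,\Lambda)$.
\end{theorem}

The second equality does not pass to limits. Write $x\spe y$ if $y$ lies in the closure of $x$. For a totally ordered set $T$, a \textbf{$T$-chain} in a space is a family $(x_t)_{t\in T}$ of distinct points such that $x_s\spe x_t$ for $s<t$. Our main result is the following.

\begin{theorem}[See Theorems~\ref{th:main} and~\ref{th:counter} and Corollary~\ref{cor:sharp}]
\label{th:intro}
Let $\Lambda$ be a nonzero ring.
\begin{enumerate}
\item Let $X$ be a qcqs scheme such that $X_r$ has no $\Q$-chain. Then the $\infty$-topos of sheaves on $X_r$ is hypercomplete, $D(X_r,\Lambda)$ is compactly generated, and~\eqref{eq:jin} holds.
\item For $X=\Spec\Q[t_1,t_2,\dots]$, the category $D(X_r,\Lambda)$ has no nonzero compact object.
\item Let $T$ be a totally ordered set. Then~\eqref{eq:jin} holds for all qcqs schemes without $T$-chains if and only if $T$ embeds in $\R$.
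\end{enumerate}
\end{theorem}

Thus finite dimension can be replaced by the condition that every chain of primes has cardinality $<2^{\aleph_0}$, but not by the condition that every chain has cardinality $\leqslant2^{\aleph_0}$. Part (1) also covers all qcqs schemes with the ascending or the descending chain condition on primes. It allows $X_r$ to have infinite cohomological dimension. The optimality in (3) concerns hypotheses on chains: an individual scheme may have $\Q$-chains and still satisfy~\eqref{eq:jin} (Remark~\ref{rm:examples}).

\subsection{}
In finite dimension, hypercompleteness is due to Clausen and Mathew for spectral spaces (\cite[Theorem 3.12]{CM}), and was applied to real schemes by Elmanto and Shah (\cite[Theorem B.13]{ES}). Our proof has two steps. Given a sequence of finite open covers, we index it by $\Q$ and show by compactness that some iterated boundary, taken in the order of $\Q$, is empty. The boundaries are those which Coquand, Lombardi and Roy use to characterize finite Krull dimension (\cite{CLR}), and the outcome is a form of property C from dimension theory (\cite{Hav}, \cite{AG}). We then construct sections of sheaves by a method modelled on Uspenskij's selection theorem (\cite{Usp}).

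Both steps use the normality of real spectra. For general spectral spaces the statement is false, and we show that the optimal hypothesis is then the absence of infinite sequences of generizations (Proposition~\ref{prop:dcc} and Remark~\ref{rm:dhi}).

Part (2) is an algebraic counterpart of an example of Lurie built from the Hilbert cube (\cite[\S6.5.4]{HTT}). It shows that \cite[Lemma 2.2]{Jin}, which asserts compact generation for all qcqs schemes, must be read in infinite dimension as a statement about sheaves that are not hypercompleted. This does not affect the finite-dimensional results of \cite{Jin}.

\subsection{}
In Section~\ref{sec:direct} we turn to direct images. Scheiderer asked whether higher direct images along morphisms of finite type between excellent schemes preserve constructible sheaves (\cite[Remark 17.7.1]{Sch3}). Jin proved this for $D^b_{ctf}$ in finite dimension (\cite[Corollary 2.11]{Jin}). He also proved generic base change over quasi-excellent bases of finite dimension (\cite[Theorem 3.10]{Jin}).

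\begin{theorem}[See Theorems~\ref{th:fin} and~\ref{th:gbc}]
Let $f:X\to Y$ be a morphism of schemes.
\begin{enumerate}
\item If $f$ is of finite type and $Y$ is quasi-excellent, then $Rf_*$ preserves $D^b_{ctf}$. If moreover $\Lambda$ is noetherian, each $R^if_*$ preserves constructible sheaves of $\Lambda$-modules.
\item If $f$ is a morphism between schemes of finite presentation over any qcqs scheme $S$, then every object of $D_c(X_r,\Lambda)$ satisfies base change along $f$ over a dense open subscheme of $S$.
\end{enumerate}
\end{theorem}

The method is the classical one by resolution of singularities (\cite[XIX]{SGA4}), in the form provided by Temkin (\cite{Tem}). For \'etale sheaves over qcqs bases, compare \cite{Zur}.

\subsection{Conventions and notations}
Rings are commutative. Smooth morphisms are separated and of finite presentation. Quasi-excellent schemes are noetherian, of any dimension. For a locally closed subset $C$ of a space $M$, we write $\Lambda_C$ for the extension by zero of the constant sheaf on $C$.

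We write $\Shv(M)$ for the $\infty$-topos of sheaves of spaces on $M$, and $\Shv(M,\Lambda)$ for sheaves with values in the $\infty$-category $D(\Lambda)$. Neither is hypercompleted. The $\infty$-topos $\Shv(M)$ is hypercomplete if and only if stalks detect equivalences. The unbounded derived category $D(M,\Lambda)$ is the Bousfield localization of $\Shv(M,\Lambda)$ that kills the objects with zero stalks, and the two categories have the same cohomologically bounded below part (\cite[\S2.1.2]{SAG}).

\section{Constructibility}
\label{sec:cons}
In this section we prove the first equality of~\eqref{eq:jin} in general. We fix a ring $\Lambda$.

\subsection{}
We use the following standard facts on a spectral space $M$.
\begin{enumerate}
\item[(S1)] The constructible topology makes $M$ a compact Hausdorff space $M^{con}$. Its closed subsets, called \textbf{proconstructible}, are spectral subspaces of $M$. The closure in $M$ of such a subset consists of the specializations of its points (\cite[Tags 0901--0903]{Stack}). The relation $\spe$ is closed in $M^{con}\times M^{con}$.
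\item[(S2)] For $U$ quasi-compact open, $\Gamma(U,-)$ commutes with filtered colimits of sheaves (\cite[6.5.4.4 and 7.3.5.2]{HTT}). Hence the objects $\Lambda_U$ are compact generators of $\Shv(M,\Lambda)$.
\item[(S3)] Let $M=\lim M_i$ be a cofiltered limit of spectral spaces along spectral maps. For a sheaf $F$ of spaces or complexes on one of the $M_i$, we have $\Gamma(M,F)=\colim\Gamma(M_i,F)$. Moreover $\Shv(M,\Lambda)^\omega=\colim\Shv(M_i,\Lambda)^\omega$ (see \cite[\S3]{CM} and \cite[Theorem 1.3]{Leh}).
\end{enumerate}
Property (S3) applies to filtered intersections of proconstructible subsets. It also applies to $X_r=\lim X_{i,r}$ when $X=\lim X_i$ is a cofiltered limit of qcqs schemes with affine transition maps. Every qcqs scheme is such a limit with $X_i$ of finite type over $\Z$ (\cite[Theorem C.9]{TT}).

Following \cite[Definition 2.4]{Jin}, a complex lies in $D^b_{ctf}(M,\Lambda)$ if there are closed constructible subsets $\emptyset=Z_0\subset\dots\subset Z_n=M$ such that it is constant with perfect value on each $Z_i\setminus Z_{i-1}$.

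\begin{lemma}
\label{lm:thick}
Let $M$ be a spectral space. Then $D^b_{ctf}(M,\Lambda)$ is the thick subcategory of $D(M,\Lambda)$ generated by the $\Lambda_U$ with $U$ quasi-compact open. It contains every compact object of $D(M,\Lambda)$.
\end{lemma}
\proof
The argument is parallel to the \'etale one in \cite[\S6.3]{BS}. Any finite constructible cover of $M$ is refined by a stratification as above. Indeed, choose finitely many quasi-compact opens generating a Boolean algebra that contains the cover, and list its atoms by increasing number of these opens containing them. So by (S1), a complex lies in $D^b_{ctf}$ if and only if every point belongs to a constructible subset on which the complex is constant and perfect.

For $P,Q$ perfect and $x\in M$, we have
\[
\colim_{U\ni x}\Hom_{D(U,\Lambda)}(P,Q)=\colim_{U\ni x}H^0(U,P^\vee\otimes Q)=\Hom_{D(\Lambda)}(P,Q).
\]
Thus a morphism between constant perfect complexes is locally constant. Its cone, and its image if it is an idempotent, are therefore locally constant and perfect. Applying this on strata shows that $D^b_{ctf}$ is thick, and it clearly contains the $\Lambda_U$. Conversely, each of its objects is an iterated extension of complexes $P\otimes\Lambda_{U\setminus U'}$ with $P$ perfect and $U'\subset U$ quasi-compact open. Since $\Lambda_{U\setminus U'}$ is the cone of $\Lambda_{U'}\to\Lambda_U$, the first claim follows.

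By (S2), every object of $\Shv(M,\Lambda)$, and hence of $D(M,\Lambda)$, is a filtered colimit of objects of this thick subcategory. A compact object is a retract of one of the terms.
\endproof

\subsection{}
\label{num:Dc}
On noetherian schemes of finite dimension, $X\mapsto D(X_r,\Lambda)$ is a motivic category in which the Tate twist is a shift (\cite{Bac}, see \cite[1.2]{Jin}). In particular, for $f:Y\to X$ smooth, $f^*$ has a left adjoint $f_\sharp$ that commutes with base change, and $Rf_!f^!\Lambda=f_\sharp\Lambda$. So $D_c(X_r,\Lambda)$ is the thick subcategory generated by the objects $f_\sharp\Lambda$ with $f$ smooth. The next lemma shows that this definition makes sense over every qcqs scheme.

\begin{lemma}
\label{lm:sharp}
Let $f_0:Y_0\to X_0$ be a smooth morphism of schemes of finite type over $\Z$. Let $p:X\to X_0$ be a morphism with $X$ qcqs, and let $f:Y\to X$ be the base change of $f_0$. Then $f^*:D(X_r,\Lambda)\to D(Y_r,\Lambda)$ has a left adjoint $f_\sharp$, and $f_\sharp\Lambda\simeq p^*f_{0\sharp}\Lambda$.
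\end{lemma}
\proof
Write $X=\lim X_i$ with $X_i$ of finite type over $X_0$, and let $f_i:Y_i\to X_i$ be the base changes of $f_0$. On $X_{i,r}$ and $Y_{i,r}$ we have $\Shv(-,\Lambda)=D(-,\Lambda)$, since these spaces have finite dimension (\cite[Theorem 3.12]{CM}). The functors $f_{i\sharp}$ preserve compact objects and commute with the transition functors. By (S3) they induce a left adjoint of $f^*:\Shv(X_r,\Lambda)^\omega\to\Shv(Y_r,\Lambda)^\omega$, which sends $\Lambda$ to $p^*f_{0\sharp}\Lambda$. Passing to Ind-objects gives an adjunction $(f_\sharp,f^*)$ on $\Shv(-,\Lambda)$.

Since $f^*$ is $t$-exact, $f_\sharp$ is right $t$-exact. So both functors preserve the objects that are $n$-connective for all $n$. These are the objects with zero stalks, and therefore the adjunction descends to $D(-,\Lambda)$.
\endproof

\begin{theorem}
\label{th:cons}
For every qcqs scheme $X$ we have $D_c(X_r,\Lambda)=D^b_{ctf}(X_r,\Lambda)$.
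\end{theorem}
\proof
By noetherian approximation, every smooth $f:Y\to X$ arises as in Lemma~\ref{lm:sharp}. By~\eqref{eq:jin} for $X_0$, the object $f_{0\sharp}\Lambda$ lies in $D^b_{ctf}$, and hence so does its pullback $f_\sharp\Lambda$. As $D^b_{ctf}$ is thick, it contains $D_c$.

Conversely, a quasi-compact open $U\subset X_r$ is the preimage of a quasi-compact open $U_0\subset X_{0,r}$ for some $p:X\to X_0$ with $X_0$ of finite type over $\Z$. By~\eqref{eq:jin} we have $\Lambda_{U_0}\in D_c$, and $p^*$ preserves $D_c$ by Lemma~\ref{lm:sharp}. So $\Lambda_U\in D_c$, and we conclude by Lemma~\ref{lm:thick}.
\endproof

For every spectral space $M$, taking classes of stalks identifies $K_0(D^b_{ctf}(M,\Lambda))$ with the group $Cons(M,K_0(\Lambda))$ of constructible functions (\cite[Proposition 2.14]{Jin}; see \cite{Leh} for higher $K$-theory). Hence:

\begin{corollary}
For every qcqs scheme $X$ we have $K_0(D_c(X_r,\Lambda))\simeq Cons(X_r,K_0(\Lambda))$.
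\end{corollary}

\section{Compactness}
\label{sec:comp}
In this section we prove Theorem~\ref{th:intro}. We start with a standard reduction to the existence of sections.

\begin{lemma}
\label{lm:criterion}
Let $M$ be a spectral space and let $\mathcal B$ be a basis of open subsets stable under binary intersections. Assume that for $U\in\mathcal B$, every sheaf of spaces on $U$ with contractible stalks has a global section. Then $\Shv(M)$ is hypercomplete. Consequently $D(M,\Lambda)$ is compactly generated and $D(M,\Lambda)^\omega=D^b_{ctf}(M,\Lambda)$.
\end{lemma}
\proof
Let $F\to G$ be an equivalence on stalks and let $U\in\mathcal B$. The fiber over any $s\in G(U)$ has contractible stalks, so $F(U)\to G(U)$ is surjective on $\pi_0$. The same applies to the maps $F\to F^{S^n}\times_{G^{S^n}}G$ for $n\geqslant0$, which are also equivalences on stalks. Hence $F(U)\to G(U)$ is an equivalence. By descent along covers by members of $\mathcal B$, so is $F\to G$.

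It follows that $\Shv(M,\Lambda)=D(M,\Lambda)$. The last claim then follows from (S2) and Lemma~\ref{lm:thick}.
\endproof

\subsection{}
\label{num:normal}
A space is \textbf{normal} if disjoint closed subsets have disjoint open neighborhoods. In a normal spectral space, every finite open cover $(\Omega_a)$ can be shrunk to a cover $(V_a)$ by quasi-compact opens with $\overline{V_a}\subset\Omega_a$. This is the usual shrinking lemma, together with the quasi-compactness of closed subsets.

A spectral space in which the specializations of each point are totally ordered is normal (see \cite{CC}). Indeed, two disjoint closed subsets then have no common generization. The set of generizations of a closed subset is the intersection of its quasi-compact open neighborhoods, so by (S1) two of these neighborhoods are disjoint. This applies to every quasi-compact open subset of the real spectrum of a ring (\cite[\S7.1]{BCR}).

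The next proposition is where the hypothesis on chains is used.

\begin{proposition}
\label{prop:cover}
Let $M$ be a normal spectral space without $\Q$-chains. For each $n\geqslant0$, let $(V_a)_{a\in A_n}$ be a finite cover of $M$ by quasi-compact opens, the index sets $A_n$ being disjoint. Then there are an integer $N$ and open subsets $O_a\subset V_a$, for $a\in A_0\sqcup\dots\sqcup A_N$, such that
\begin{enumerate}
\item for each $n\leqslant N$, the sets $O_a$ with $a\in A_n$ are pairwise disjoint;
\item the sets $O_a$ together cover $M$.
\end{enumerate}
\end{proposition}
\proof
We may assume $M\neq\emptyset$. Using a bijection $\mathbb N\simeq\Q$, we index the covers by $q\in\Q$. Put
\[
E_q=\{(x,y)\in M\times M: x\spe y,\text{ and } x\in V_a,\ y\notin V_a\text{ for some }a\in A_q\}.
\]
This set is closed in $M^{con}\times M^{con}$. For a finite subset $I\subset\Q$, let $C_I$ be the set of families $(x_q,y_q)_{q\in\Q}$ of pairs of points such that
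\[
(x_q,y_q)\in E_q\ \text{ for }q\in I,\qquad y_p\spe x_q\ \text{ for }p<q\text{ in }I.
\]
The $C_I$ are closed in the compact space $(M^{con}\times M^{con})^{\Q}$, and $C_{I\cup I'}\subset C_I\cap C_{I'}$. A family lying in every $C_I$ would satisfy $x_p\spe y_p\spe x_q$ and $x_p\neq y_p$ for all $p<q$, so $(x_q)$ would be a $\Q$-chain. Therefore $C_I=\emptyset$ for some $I=\{q_1<\dots<q_m\}$.

Define closed subsets $M=Z_0\supset Z_1\supset\dots\supset Z_m$ by
\begin{align}
\label{eq:boundary}
Z_k=\bigcup_{a\in A_{q_k}}\bigl(\overline{V_a\cap Z_{k-1}}\setminus V_a\bigr).
\end{align}
By (S1), for each $y\in Z_k$ there is $x\in Z_{k-1}$ with $(x,y)\in E_{q_k}$. A point $z_m\in Z_m$ would thus give points $z_0,\dots,z_m$ with $(z_{k-1},z_k)\in E_{q_k}$ for all $k$, and hence an element of $C_I$. So $Z_m=\emptyset$.

We now choose the $O_a$ for $a\in A_{q_k}$ by descending induction on $k$, so that the opens chosen for $q_k,\dots,q_m$ cover $Z_{k-1}$. Let $O$ be the union of the opens already chosen for $q_{k+1},\dots,q_m$. It contains $Z_k$, also when $k=m$. The set $B=Z_{k-1}\setminus O$ is closed in $M$ and does not meet $Z_k$. By~\eqref{eq:boundary}, each $V_a\cap B$ with $a\in A_{q_k}$ is open and closed in $B$. Hence $B$ is a disjoint union of closed subsets $B_a\subset V_a$ indexed by $A_{q_k}$. By normality these have pairwise disjoint open neighborhoods $O_a\subset V_a$, which completes the induction.

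For all other indices we take $O_a=\emptyset$.
\endproof

\subsection{}
We identify an open subset of $M$ with the corresponding subobject of the final object of $\Shv(M)$. The \textbf{join} of two sheaves is the pushout $G*H=G\amalg_{G\times H}H$. It commutes with inverse images, and $V*V'=V\cup V'$ for open subsets $V,V'$. For a finite family of opens $W=(W_a)$ indexed by $A_0\sqcup\dots\sqcup A_n$, define
\[
J_{-1}(W)=\emptyset,\qquad J_k(W)=J_{k-1}(W)*\coprod_{a\in A_k}W_a\quad(0\leqslant k\leqslant n).
\]
This construction is functorial for termwise inclusions of families.

\begin{proposition}
\label{prop:section}
Let $M$ be a normal spectral space without $\Q$-chains. Then every $F\in\Shv(M)$ with contractible stalks has a global section.
\end{proposition}
\proof
We construct by induction finite covers $(V_a)_{a\in A_n}$ by quasi-compact opens such that the following holds for each $n$:
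\begin{enumerate}
\item[$(*_n)$] there are opens $W_a\supset\overline{V_a}$, for $a\in A_0\sqcup\dots\sqcup A_n$, and a map $J_n(W)\to F$.
\end{enumerate}
The family $W$ and the map may depend on $n$. The condition $(*_{-1})$ is trivial.

Assume $(*_{n-1})$. By normality there are opens $W'_a$ with $\overline{V_a}\subset W'_a\subset\overline{W'_a}\subset W_a$. Let $\phi$ be the composite $J_{n-1}(W')\to J_{n-1}(W)\to F$. Given $x\in M$, consider its open neighborhood
\[
\Omega=\bigcap_{a:\,x\in W_a}W_a\ \setminus\bigcup_{a:\,x\notin W_a}\overline{W'_a}.
\]
Put $W''_a=\Omega$ if $x\in W_a$, and $W''_a=\emptyset$ otherwise. Then $W'_a\cap\Omega\subset W''_a\subset W_a\cap\Omega$, so $\phi_{|\Omega}$ factors through $J_{n-1}(W'')$. This is the constant sheaf on $\Omega$ whose value $L$ is a join of finitely many finite sets, and thus a finite complex. Since $F_x$ is contractible, the resulting map $L\to F(\Omega)$ factors up to homotopy through a point after shrinking $\Omega$ around $x$. We obtain a section $s:\Omega\to F$ and a homotopy between the two maps $J_{n-1}(W')\times\Omega\to F$ induced by $\phi$ and by $s$.

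Finitely many such opens $\Omega$ cover $M$. Call them $W'_a$, with $a$ in a new index set $A_n$. The map $\phi$, the sections and the homotopies define a map from the pushout
\[
J_n(W')=J_{n-1}(W')*\coprod_{a\in A_n}W'_a\longrightarrow F.
\]
Shrinking the cover $(W'_a)_{a\in A_n}$ as in~\ref{num:normal} gives $(V_a)_{a\in A_n}$, and $(*_n)$ holds with the family $W'$.

Now apply Proposition~\ref{prop:cover} to these covers, obtaining $N$ and a family $O=(O_a)$. By disjointness, $\coprod_{a\in A_n}O_a$ is the open subset $\bigcup_{a\in A_n}O_a$. Hence $J_N(O)$ is the union of all the $O_a$, which is $M$. With $W$ as in $(*_N)$, the composite $M=J_N(O)\to J_N(W)\to F$ is a global section.
\endproof

\begin{theorem}
\label{th:main}
Let $X$ be a qcqs scheme such that $X_r$ has no $\Q$-chain. This holds in particular if $X$ has no $\Q$-chain. Then $\Shv(X_r)$ is hypercomplete, $D(X_r,\Lambda)$ is compactly generated for every ring $\Lambda$, and
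\[
D_c(X_r,\Lambda)=D^b_{ctf}(X_r,\Lambda)=D(X_r,\Lambda)^\omega.
\]
\end{theorem}
\proof
There are no specializations between distinct orderings of a field, so $X_r\to X$ sends $T$-chains to $T$-chains. This justifies the second sentence.

Let $\mathcal B$ consist of the quasi-compact opens of $X_r$ contained in the real spectrum of an affine open of $X$. Its members have no $\Q$-chain and are normal by~\ref{num:normal}. We conclude by Proposition~\ref{prop:section}, Lemma~\ref{lm:criterion} and Theorem~\ref{th:cons}.
\endproof

\subsection{}
\label{num:AL}
We now show that the hypothesis is optimal. Let $R$ be the field of real algebraic numbers. If $W$ is of finite type over $\Q$, then $W_r=(W_R)_r$, and by the Artin--Lang theorem every nonempty constructible subset of $W_r$ contains a point of $W(R)$ (\cite[\S7.2]{BCR}). These points are closed in $W_r$.

\begin{theorem}
\label{th:counter}
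Let $X=\Spec\Q[t_1,t_2,\dots]$ and let $\Lambda$ be a ring. Then every compact object of $D(X_r,\Lambda)$ is zero.
\end{theorem}
\proof
Suppose that $K\neq0$ is compact. By Lemma~\ref{lm:thick}, $K$ is constant with perfect value $P\neq0$ on a nonempty constructible subset. This subset is defined using finitely many variables $t_1,\dots,t_m$. By~\ref{num:AL} it contains the fiber of $X_r\to(\A^m_\Q)_r$ over some $c\in R^m$. Rename the remaining variables $u_1,v_1,u_2,v_2,\dots$, and let $Z$ be the part of this fiber where $u_n^2+v_n^2=1$ for all $n$. It is closed in $X_r$. Direct image from a closed subset commutes with direct sums, so $K_{|Z}=P$ is compact in $D(Z,\Lambda)$.

The opens $\{u_n>-1\}$ and $\{u_n<1\}$ cover $Z$, and their intersection is $\{v_n\neq0\}$. Let $e_n\in H^1(Z,\Z)$ be the class of the \v Cech cocycle equal to $1$ on $\{v_n>0\}$ and to $0$ on $\{v_n<0\}$. Since $P$ is bounded, the colimit of
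\[
P\xrightarrow{e_1}P[1]\xrightarrow{e_2}P[2]\xrightarrow{e_3}\cdots
\]
has zero cohomology sheaves, so it vanishes in $D(Z,\Lambda)$. By compactness, $e_n\cdots e_1:P\to P[n]$ is zero for some $n$.

Let $\Theta=(S^1)^n$ be the topological torus. The real points with $(u_k,v_k)=(1,0)$ for $k>n$ define a continuous map $\Theta\to Z$, along which $e_n\cdots e_1$ pulls back to a generator of $H^n(\Theta,\Z)$. By the K\"unneth formula $H^*(\Theta,P)=H^*(\Theta,\Z)\otimes H^*(P)$, multiplication by this generator is nonzero on $H^*(\Theta,P)$. This is a contradiction.
\endproof

\begin{corollary}
\label{cor:sharp}
Let $\Lambda\neq0$ and let $T$ be a totally ordered set. The following are equivalent:
\begin{enumerate}
\item $T$ is isomorphic to a subset of $\R$;
\item the equalities~\eqref{eq:jin} hold for every qcqs scheme $X$ such that $X_r$ has no $T$-chain;
\item the equalities~\eqref{eq:jin} hold for every qcqs scheme $X$ that has no $T$-chain.
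\end{enumerate}
In particular~\eqref{eq:jin} holds if all chains of $X$ have cardinality $<2^{\aleph_0}$, and it can fail if they all have cardinality $\leqslant2^{\aleph_0}$.
\end{corollary}
\proof
Suppose that $X_r$ has a $\Q$-chain $(x_q)$. For $t\in\R$, let $y_t$ be the generic point of the closure of the irreducible set $\{x_q:q>t\}$. If $s<p<q<t$ with $p,q$ rational, then $y_s\spe x_p\spe x_q\spe y_t$. So $(y_t)$ is an $\R$-chain. By Theorem~\ref{th:main}, it follows that (1) implies (2). Next, (2) implies (3) because $X_r\to X$ preserves $T$-chains.

Finally, list the elements of $\Q[t_1,t_2,\dots]$ as $a_1,a_2,\dots$. The function $\mathfrak p\mapsto\sum_{a_n\in\mathfrak p}2^{-n}$ is strictly increasing on prime ideals, so every chain of primes of this ring embeds in $\R$. If (1) fails, then (3) fails by Theorem~\ref{th:counter}.
\endproof

\begin{remark}
\label{rm:examples}
\begin{enumerate}
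\item Theorem~\ref{th:main} does not come from a bound on cohomological dimension. Let $\Sigma$ be the circle $u^2+v^2=1$ over $\Q$, and let $A\subset\prod_n\mathcal O(\Sigma^n)$ be the ring of sequences that are eventually equal to a rational constant. Then $X=\Spec A$ is the union of the open and closed subschemes $\Sigma^n$ and one more point, so all its chains are finite. The classes $e_n\cdots e_1$ show that $H^n(X_r,\Lambda)\neq0$ for all $n\geqslant0$ if $\Lambda\neq0$.
\item The hypothesis is not necessary for an individual scheme. The real spectrum of a convex subring of a real closed field is totally ordered by specialization, and it may contain $\Q$-chains. But the sections of a sheaf over a nonempty quasi-compact open are the stalk at its closed point, so Lemma~\ref{lm:criterion} applies.
\end{enumerate}
\end{remark}

\subsection{}
Jin proves the second equality of~\eqref{eq:jin} for all spectral spaces of finite dimension. We end this section with the optimal chain condition in that setting. For noetherian spaces the result goes back to Brown and Gersten (\cite{BG}).

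\begin{proposition}
\label{prop:dcc}
Let $M$ be a spectral space with no infinite sequence $\cdots\spe x_2\spe x_1\spe x_0$ of distinct points. Then $\Shv(M)$ is hypercomplete and $D(M,\Lambda)^\omega=D^b_{ctf}(M,\Lambda)$.
\end{proposition}
\proof
Call a proconstructible subset $Z\subset M$ \emph{obstructed} if it carries a sheaf $F$ with contractible stalks and no global section. Such a subset is nonempty. By Lemma~\ref{lm:criterion} it suffices to show that there is none.

Let $Z$ and $F$ be given. Cover $Z$ by finitely many quasi-compact opens on which $F$ has sections, and add these opens one at a time. We find quasi-compact opens $U,V\subset Z$ and sections $s\in F(U)$, $t\in F(V)$ such that $F(U\cup V)=\emptyset$. Put $C=V\setminus U$. The sheaf $G$ of paths from $s$ to $t$ on $U\cap V$ has contractible stalks. If $V'$ is a quasi-compact open with $C\subset V'\subset V$, then $U\cup V'=U\cup V$, so $G(U\cap V')=\emptyset$. By (S3), the intersection $Z'$ of all the sets $U\cap V'$ is obstructed. It is disjoint from $C$, and each of its points specializes to a point of $C$.

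Repeating this with $Z'$ in place of $Z$, we obtain pairwise disjoint nonempty proconstructible sets $C_0,C_1,\dots$ such that each point of $C_{n+1}$ specializes to a point of $C_n$. By (S1) and the compactness of $\prod C_n^{con}$, there are points $x_n\in C_n$ with $x_{n+1}\spe x_n$ for all $n$. This is a contradiction.
\endproof

\begin{remark}
\label{rm:dhi}
The following example is adapted from \cite[Appendix A]{DHI}. Let $M$ have points $\eta$ and $a_n,b_n$ for $n\geqslant0$. Its nonempty opens are the sets $W_n=\{\eta\}\cup\{a_m,b_m:m\geqslant n\}$, $W_{n+1}\cup\{a_n\}$ and $W_{n+1}\cup\{b_n\}$. This is a countable spectral space. For $\Lambda\neq0$ there are exact sequences
\[
0\to\Lambda_{W_{n+1}}\to P_n\to\Lambda_{W_n}\to0,\qquad P_n=\Lambda_{W_{n+1}\cup\{a_n\}}\oplus\Lambda_{W_{n+1}\cup\{b_n\}}.
\]
We have $R\Hom(P_m,F)=F_{a_m}\oplus F_{b_m}$, which vanishes for $F=\Lambda_{W_n}$ and $m<n$. So the composites $\Lambda\to\Lambda_{W_n}[n]$ of the boundary maps are all nonzero. As $\colim\Lambda_{W_n}[n]=0$, the object $\Lambda$ is not compact in $D(M,\Lambda)$.

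Every maximal chain of $M$ has the form $\eta\spe\cdots\spe x_1\spe x_0$, and by sobriety such a chain occurs in every spectral space excluded by Proposition~\ref{prop:dcc}. So that proposition is optimal in the sense of Corollary~\ref{cor:sharp}.
\end{remark}

\section{Direct images and generic base change}
\label{sec:direct}
In this section all complexes are cohomologically bounded below, and no hypothesis on chains is needed. Since ordered fields have characteristic zero, we may replace any scheme $X$ by $X_\Q$ without changing $X_r$.

\subsection{}
Let $f:X\to Y$ be a morphism of qcqs $S$-schemes and let $K\in D^+(X_r,\Lambda)$. For an $S$-scheme $S'$, we say that $K$ \textbf{satisfies base change along $f$ over $S'$} if for every $T\to S'$ the map
\[
(Rf_{S'*}K_{|X_{S'}})_{|Y_T}\to Rf_{T*}K_{|X_T}
\]
is an isomorphism. The same then holds over every $S'$-scheme. We use the following facts.
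\begin{enumerate}
\item[(R1)] \'Etale morphisms induce local homeomorphisms of real schemes (\cite[\S1]{Sch3}). For $f$ proper, $Rf_*$ commutes with every base change (\cite[Theorem 16.2]{Sch3}).
\item[(R2)] The functor $Rf_*$ preserves $D^b_{ctf}$ if $X$ and $Y$ are both of finite type over $\Z$, or both over $\Q$ (\cite[Corollary 2.11]{Jin}). It also does so if $f$ is proper and $Y$ is noetherian. Indeed, by Lemma~\ref{lm:thick} it suffices to treat $\Lambda_U$, and we can descend $f$ and $U$ to schemes of finite type over $\Z$ and apply (R1).
\item[(R3)] If $Y'=\lim Y_i$ is a cofiltered limit of qcqs $Y$-schemes with affine transition maps, then $Rf_{Y'*}K$ is the colimit of the pullbacks of the $Rf_{Y_i*}K$. This follows from (S2) and (S3).
\item[(R4)] For $K\in D^+(X_r,\Z)$ and $P\in D^b(\Lambda)$ we have $Rf_*K\otimes^L_\Z P\simeq Rf_*(K\otimes^L_\Z P)$. Indeed, $f_*$ preserves colimits on $\Shv(-,\Z)$ by (S2).
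\end{enumerate}

\begin{lemma}
\label{lm:orthant}
Let $t_1,\dots,t_m$ be functions on a $\Q$-scheme $W$, and let $j$ be the inclusion of the open subscheme where they are all invertible. Assume one of the following:
\begin{enumerate}
\item $W$ is a scheme over a $\Q$-scheme $T$, and $(t_1,\dots,t_m):W\to\A^m_T$ is smooth;
\item $W$ is regular, and at each point the $t_i$ vanishing there are part of a regular system of parameters.
\end{enumerate}
Then the natural map
\[
\bigoplus_{\epsilon\in\{\pm1\}^m}\Z_{\{\epsilon_1t_1\geqslant0,\dots,\epsilon_mt_m\geqslant0\}}\longrightarrow Rj_*\Z
\]
is an isomorphism in $D(W_r,\Z)$.
\end{lemma}
\proof
The real scheme of the source of $j$ is the disjoint union of the open orthants. After changing signs, it suffices to show that $\Z_{\{t\geqslant0\}}\to Rh_*\Z$ is an isomorphism, where $h$ is the inclusion of $\{t>0\}=\{t_1>0,\dots,t_m>0\}$.

In case (1), $W$ is locally \'etale over $\A^m_{T'}$ with $T'$ an affine space over $T$. By (R1) and (R3) we may assume that $W=\A^m_T$ with $T$ affine of finite type over $\Q$. Both sides then lie in $D^b_{ctf}$ by (R2), so by~\ref{num:AL} it suffices to compare stalks at points of $W(R)$. Both stalks vanish outside $\{t\geqslant0\}$. A point of $W(R)$ with $t\geqslant0$ has a basis of semialgebraic neighborhoods $N\times B$, where $N\subset T(R)$ is open and semialgebraically contractible (\cite[\S9.3]{BCR}) and $B\subset R^m$ is an open box. The set $N\times(B\cap\{t>0\})$ is semialgebraically contractible. By homotopy invariance (\cite{Del}), the corresponding open subset of $W_r$ has cohomology $\Z$, as required.

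In case (2), consider the stalk at a point $x\in W_r$ above $w\in W$. A function $t_i$ that is invertible at $w$ has constant sign near $x$, so we may assume that all the $t_i$ vanish at $w$. By Popescu's theorem (\cite[Tag 07GC]{Stack}), $\mathcal O_{W,w}$ is a filtered colimit of smooth $\Q$-algebras $A_\lambda$, to which we may lift the $t_i$ compatibly. Let $w_\lambda\in\Spec A_\lambda$ be the image of $w$. The $t_i$ are linearly independent in $\mathfrak m_{w_\lambda}/\mathfrak m_{w_\lambda}^2$, because they are so in $\mathfrak m_w/\mathfrak m_w^2$. Hence $\Spec A_\lambda\to\A^m_\Q$ is smooth near $w_\lambda$. We conclude by case (1) and (R3).
\endproof

\begin{proposition}
\label{prop:regular}
Let $Y$ be a quasi-excellent $\Q$-scheme and let $g:V\to Y$ be of finite type, with $V$ affine, regular and integral.
\begin{enumerate}
\item We have $Rg_*\Z\in D^b_{ctf}(Y_r,\Z)$.
\item Assume that $Y$ is of finite type over an integral scheme $S$ of finite type over $\Q$. Then $\Z$ satisfies base change along $g$ over a nonempty open subscheme of $S$.
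\end{enumerate}
\end{proposition}
\proof
By Nagata's theorem, $V$ is dense open in an integral scheme $\bar V$ proper over $Y$. By \cite[Theorem 1.1.11]{Tem}, which applies to all quasi-excellent $\Q$-schemes, there is a proper morphism $W\to\bar V$ that is an isomorphism over $V$, such that $W$ is regular and $W\setminus V$ is a strict normal crossings divisor. Write $g=\pi j$ with $j:V\to W$ the open immersion and $\pi$ proper. Lemma~\ref{lm:orthant}(2), applied locally on $W$, gives $Rj_*\Z\in D^b_{ctf}$. So (1) follows from (R2).

For (2), generic smoothness gives a nonempty open $U\subset S$ over which $W$ and all intersections of components of the divisor are smooth. Near any point of $W_U$, equations of the components through that point define a smooth morphism to some $\A^m_U$. Lemma~\ref{lm:orthant}(1) then applies after every base change $T\to U$, and its formula shows that $\Z$ satisfies base change along $j$ over $U$. We conclude by proper base change for $\pi$.
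\endproof

\begin{lemma}
\label{lm:generate}
Let $X$ be a quasi-excellent $\Q$-scheme. Then $D^b_{ctf}(X_r,\Z)$ is the thick subcategory generated by the $Rv_*\Z$, where $v:V\to X$ is an immersion with $V$ affine, regular and integral.
\end{lemma}
\proof
This thick subcategory $\mathcal T$ is contained in $D^b_{ctf}$ by Proposition~\ref{prop:regular}. We show by noetherian induction on a reduced closed subscheme $Z\subset X$ that every $K\in D^b_{ctf}$ supported on $Z_r$ lies in $\mathcal T$. Assume $Z\neq\emptyset$, and choose an affine, regular and integral open $V\subset Z$, with immersion $v:V\to X$. The strata of $v^*K$ are described by the signs of finitely many nonzero functions. After inverting these functions, the strata are open and closed in $V_r$. Then $v^*K$ lies in the thick subcategory generated by $\Z$, so $Rv_*v^*K\in\mathcal T$. The cone of $K\to Rv_*v^*K$ lies in $D^b_{ctf}$ and is supported on $(Z\setminus V)_r$, so it lies in $\mathcal T$ by induction.
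\endproof

\begin{theorem}
\label{th:fin}
Let $f:X\to Y$ be a morphism of finite type with $Y$ quasi-excellent, and let $\Lambda$ be a ring.
\begin{enumerate}
\item The functor $Rf_*$ sends $D^b_{ctf}(X_r,\Lambda)$ to $D^b_{ctf}(Y_r,\Lambda)$.
\item Assume that $\Lambda$ is noetherian. Let $\mathcal F$ be a constructible sheaf on $X_r$, that is, a sheaf of $\Lambda$-modules that is constant and finitely generated along a finite constructible stratification. Then $R^if_*\mathcal F$ is constructible for all $i$ and vanishes for large $i$.
\end{enumerate}
\end{theorem}
\proof
We may assume that $Y$ is a $\Q$-scheme. For $\Lambda=\Z$, (1) follows from Lemma~\ref{lm:generate} and from Proposition~\ref{prop:regular} applied to the composites $fv$.

In general, the given object is an iterated extension of objects $\Z_C\otimes^L_\Z P$ with $C$ locally closed and constructible. Here $P$ is a perfect complex in case (1) and a finitely generated module in case (2). By (R4) we have $Rf_*(\Z_C\otimes^L_\Z P)=Rf_*\Z_C\otimes^L_\Z P$. On each stratum of a suitable stratification, this is constant with value $Q\otimes^L_\Z P$ for some perfect complex $Q$ over $\Z$. That value is perfect in case (1), and bounded with finitely generated cohomology in case (2). Both conclusions are stable under extensions.
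\endproof

\begin{theorem}
\label{th:gbc}
Let $S$ be a qcqs scheme, let $f:X\to Y$ be a morphism between $S$-schemes of finite presentation, and let $K\in D_c(X_r,\Lambda)$. There is a finite partition of $S$ into locally closed subschemes $S_k$ of finite presentation such that, for each $k$, the complex $Rf_{S_k*}K_{|X_{S_k}}$ lies in $D_c$ and $K$ satisfies base change along $f$ over $S_k$. In particular, $K$ satisfies base change along $f$ over a dense open subscheme of $S$.
\end{theorem}
\proof
We identify $D_c$ and $D^b_{ctf}$ by Theorem~\ref{th:cons}. Taking common refinements shows that the objects admitting such a partition form a thick subcategory. The existence of a partition is preserved by base change on $S$, and by extension of scalars from $\Z$ to $\Lambda$ by (R4). By Lemma~\ref{lm:thick} we may therefore assume that $\Lambda=\Z$ and $K=\Z_O$ with $O$ quasi-compact open. By noetherian approximation we may then assume that $S$ is of finite type over $\Z$, in which case constructibility follows from (R2).

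By noetherian induction, it remains to show that if $S$ is integral, every $K\in D^b_{ctf}(X_r,\Z)$ satisfies base change over a nonempty open subscheme. This is trivial if $S_\Q$ is empty. Otherwise we may replace $S$ by $S_\Q$. By Lemma~\ref{lm:generate} we may assume $K=Rv_*\Z$. By Proposition~\ref{prop:regular}, $\Z$ satisfies base change along both $v$ and $fv$ over a nonempty open $U\subset S$. For $T\to U$, consider
\[
(Rf_*Rv_*\Z)_{|Y_T}\to Rf_{T*}\bigl((Rv_*\Z)_{|X_T}\bigr)\to Rf_{T*}Rv_{T*}\Z.
\]
The second map and the composite are isomorphisms, and hence so is the first map.

For the last claim, return to a general $S$ and let $U_k$ be the interior of $S_k$ in $S$. The set $S_k\setminus U_k$ is locally closed with empty interior, so it is nowhere dense. The disjoint union of the $U_k$ is therefore dense in $S$. For $T\to U_k$, the map $T\times_SS_k\to T$ is a surjective closed immersion, so base change along it does not change real schemes. Hence $K$ satisfies base change along $f$ over each $U_k$.
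\endproof

\end{document}
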